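# Cluster resolutions by truncation: a short proof of the Kalck–Yang theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalck and Yang proved that an algebraic $d$-Calabi–Yau category with a $d$-cluster-tilting object has the form $\operatorname{per}B/\mathcal D_{fd}(B)$, where $B$ is a non-positive dg algebra whose finite-dimensional $H^0(B)$-modules satisfy $(d+1)$-Calabi–Yau duality. We give a short proof of the whole theorem. The equivalence comes from one lemma on truncating a short exact sequence, and its quasi-inverse is truncation itself. The duality comes from a single trace form. Beyond the basic formalism of derived categories, we use only Keller's Morita theorem.

## 1. Introduction

Let $k$ be a field, $D=\operatorname{Hom}_k(-,k)$ and $d\geq1$. Modules are right modules. For a dg algebra $B$, we write $\mathcal D(B)$ for the derived category and $\operatorname{Hom}_B$ for its morphism spaces. The thick subcategory generated by $B$ is $\operatorname{per}B$. The dg modules with finite-dimensional total cohomology form $\mathcal D_{fd}(B)$.

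As in [KY, §4], a triangulated $k$-category $\mathcal C$ is *$d$-Calabi–Yau* if it is Hom-finite and Krull–Schmidt and has bifunctorial isomorphisms
$$\sigma_{U,V}\colon \operatorname{Hom}(V,\Sigma^dU)\xrightarrow{\ \sim\ } D\operatorname{Hom}(U,V).$$
It is *algebraic* if it is triangle equivalent to the stable category of a Frobenius $k$-category. The only property of a $d$-cluster-tilting object $T$ that we use is
$$\operatorname{add}T=\{C\in\mathcal C\mid \operatorname{Hom}(T,\Sigma^nC)=0\text{ for }0<n<d\}.\tag{1}$$

**Theorem** (Kalck–Yang [KY, Theorem 4.1]). *Let $\mathcal C$ be a $d$-Calabi–Yau algebraic triangulated $k$-category with a $d$-cluster-tilting object $T$. There is a dg $k$-algebra $B$ such that:*

**(a)** *$H^n(B)=0$ for $n>0$, $H^0(B)\cong\operatorname{End}_{\mathcal C}(T)$, and $H^n(B)\cong\operatorname{Hom}_{\mathcal C}(T,\Sigma^nT)$ for $n<0$;*

**(b)** *$\mathcal D_{fd}(B)\subseteq\operatorname{per}B$;*

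**(c)** *there is a triangle equivalence $\operatorname{per}B/\mathcal D_{fd}(B)\to\mathcal C$ taking $B$ to $T$;*

**(d)** *there is a bifunctorial isomorphism*
$$D\operatorname{Hom}_B(X,Y)\cong\operatorname{Hom}_B(Y,\Sigma^{d+1}X)\qquad(X\in\operatorname{mod}H^0(B),\ Y\in\mathcal D(B)).$$

In [KY] the field is algebraically closed and (d) is stated for $Y\in\mathcal D_{fd}(B)$. We need neither restriction.

### Earlier proofs

Kalck and Yang work in a Frobenius model of $\mathcal C$, with projective-injectives $\mathcal P$ and preimage $\mathcal M$ of $\operatorname{add}T$. They obtain $B$ from the quotient $K^b(\mathcal M)/K^b(\mathcal P)$. Part (a) needs a five-step computation with fractions. Parts (b) and (c) rest on Palu's exact sequence of triangulated categories [P, Proposition 3 and Lemma 7]. Part (d) is imported from Keller and Reiten [KR, Proposition 5.4]. Keller and Liu [KL] use the same construction in their work on Amiot's conjecture.

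In 2026, Tomonaga [T] and Hanihara [H] independently proved general reconstruction theorems that contain (a)–(c) and need no Calabi–Yau hypothesis. Both take $B$ to be the non-positive truncation of the derived endomorphism algebra $A$ of $T$. The following summaries, and our comparisons with these papers, are based on their introductions.

- Tomonaga uses the $d$-stability of cluster-tilting subcategories, a notion defined through twisted complexes. He proves an Auslander correspondence and deduces a fundamental domain for the dg quotient. He then matches this domain with $\mathcal C$ and recovers a pretriangulated dg category from its truncation.
- Hanihara develops a theory of connective resolutions. If $\operatorname{add}T$-resolutions have bounded length, he shows that $B$ has finite global dimension and that $B\to A$ is a localization, and he identifies the kernel [H, Theorems 5.16–5.17, Corollary 5.22].

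As for (d), Tomonaga's correspondence shows that $\operatorname{RHom}_B(X,B)$ is concentrated in degree $d+1$. The Calabi–Yau theorems of [KL] and [T] reach stronger conclusions than (d), but they start from Calabi–Yau data on a dg enhancement, which the theorem above does not provide. Under its actual hypothesis, the only earlier proof of (d) that I know goes through [KR].

### What is new

The statement and the choice of $B$ are known. The contribution is the proof, which makes three simplifications.

1. One elementary equivalence, Lemma 2, is applied once in each direction. This proves (b) and shows that induction to $A$ kills $\mathcal D_{fd}(B)$.
2. For (c) we write down a quasi-inverse, namely truncation. We compute no morphism space in any quotient category. No dg quotient, localization theorem or fundamental domain theorem is needed.
3. For (d) we show that $\Sigma^d(A/B)$ represents the functor $DH^0$ on $\operatorname{per}B$. It suffices to check this on shifts of $B$, where it is just Serre duality in $\mathcal C$ together with the rigidity of $T$. This replaces the Keller–Reiten duality theorem.

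Some ingredients have clear precedents. Lemma 1 is the standard resolution of [KR, IY], reproved here. The truncations in §3 lie in the fundamental domain of Amiot [A] and Guo [G]. Amiot [A, §1] uses trace forms to pass duality in the opposite direction, from $\mathcal D_{fd}(B)$ to the quotient. The vanishing of $H^n(A)$ for $0<n<d$ also drives the Calabi–Yau correspondence of [T].

## 2. The algebra $B$, and part (a)

**Lemma 1.** *For each $C\in\mathcal C$ there are triangles*
$$C_{j+1}\to T_j\xrightarrow{f_j}C_j\to\Sigma C_{j+1}\qquad(0\le j<d-1)$$
*such that $C_0=C$, the objects $T_j$ and $C_{d-1}$ lie in $\operatorname{add}T$, and each $\operatorname{Hom}(T,f_j)$ is surjective.*

*Proof.* Put $h^n=\operatorname{Hom}(T,\Sigma^n-)$. Given $C_j$, a basis of $h^0(C_j)$ defines a map $f_j\colon T_j\to C_j$ from a finite sum of copies of $T$, with $h^0(f_j)$ surjective. Complete it to a triangle. For $0<n<d$ we have $h^n(T_j)=0$, so $h^n(C_{j+1})\cong\operatorname{coker}h^{n-1}(f_j)$. By induction on $j$, it follows that $h^n(C_j)=0$ for $0<n\le j\le d-1$. Hence $C_{d-1}\in\operatorname{add}T$ by (1). ∎

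In particular, $T$ generates $\mathcal C$ as a thick subcategory. Being Krull–Schmidt, $\mathcal C$ is idempotent complete. So we can apply the following standard result, which the proof in [KY] also uses.

**Keller's Morita theorem** ([K1, §4.3], [K2, Theorem 3.8]). *If an idempotent complete algebraic triangulated $k$-category $\mathcal C$ is generated as a thick subcategory by an object $T$, then there are a dg $k$-algebra $A$ and a $k$-linear triangle equivalence $\mathcal C\to\operatorname{per}A$ taking $T$ to $A$.*

From now on $\mathcal C=\operatorname{per}A$ and $T=A$, so that $\operatorname{Hom}(T,\Sigma^nC)=H^n(C)$. For a complex $X$, let
$$\tau X=(\cdots\to X^{-2}\to X^{-1}\to Z^0X\to0\to\cdots)\subseteq X,$$
where $Z^0X$ is the space of $0$-cocycles. Define
$$B=\tau A,\qquad \Lambda=H^0(B)=H^0(A).$$
Then $B$ is a dg subalgebra of $A$, and **(a) holds by construction.**

Since $B$ lives in degrees $\le0$, the truncation $\tau X$ of a dg $B$-module $X$ is a dg submodule. Thus $\tau$ defines an additive endofunctor of $\mathcal D(B)$. We view $\Lambda$-modules as dg $B$-modules through $B\to\Lambda$. If $X$ has cohomology only in degree $0$, the maps $X\leftarrow\tau X\to H^0(X)$ identify it naturally with $H^0(X)$. By successive truncation, every object of $\mathcal D_{fd}(B)$ is a finite iterated extension of shifts of modules in $\operatorname{mod}\Lambda$.

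The induction functor
$$F=-\otimes^{\mathbf L}_BA\colon\mathcal D(B)\to\mathcal D(A)$$
takes $B$ to $A$, and hence $\operatorname{per}B$ into $\mathcal C$. Its right adjoint is restriction, which we omit from the notation. Let
$$\eta_X\colon X\to FX\quad(X\in\mathcal D(B)),\qquad \varepsilon_C\colon F\tau C\to C\quad(C\in\mathcal D(A))$$
be, respectively, the unit and the map adjoint to the inclusion $\tau C\subseteq C$. Both are natural.

## 3. Parts (b) and (c)

Call $C\in\mathcal D(A)$ *good* if $\tau C\in\operatorname{per}B$ and $\varepsilon_C$ is invertible. The module $A$ is good because $\tau A=B$. By additivity, so is every object of $\operatorname{add}A$. Put
$$\mathcal N=\{X\in\operatorname{per}B\mid FX=0\},$$
a thick subcategory of $\mathcal D(B)$.

**Lemma 2.** *Let $K\to L\xrightarrow{f}C\to\Sigma K$ be a triangle in $\mathcal D(A)$ with $K$ and $L$ good. Then*
$$C\text{ is good}\iff\operatorname{coker}H^0(f)\in\mathcal N.$$

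*Proof.* Up to isomorphism, the triangle comes from a short exact sequence $0\to K\to L\xrightarrow{f}C\to0$ of dg $A$-modules. Put $I=f(\tau L)\subseteq\tau C$ and $M=\operatorname{coker}H^0(f)$. As $f$ is surjective, $I$ agrees with $C$ in negative degrees, and $I^0=f(Z^0L)$ contains all $0$-coboundaries of $C$. Also $K\cap\tau L=\tau K$. So we have exact sequences of dg $B$-modules
$$0\to\tau K\to\tau L\to I\to0,\qquad\quad 0\to I\to\tau C\to M\to0.$$

The first sequence shows that $I$ is perfect. Its inclusion into $0\to K\to L\to C\to0$ gives, by adjunction, a morphism of triangles
$$\begin{array}{ccccccc}
F\tau K&\to&F\tau L&\to&FI&\to&\Sigma F\tau K\\
\downarrow{\scriptstyle\varepsilon_K}&&\downarrow{\scriptstyle\varepsilon_L}&&\downarrow&&\downarrow\\
K&\to&L&\to&C&\to&\Sigma K.
\end{array}$$
Hence the third vertical map, which is the composite $FI\to F\tau C\xrightarrow{\varepsilon_C}C$, is invertible.

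By the second sequence, $\tau C$ is perfect if and only if $M$ is. Moreover, $\varepsilon_C$ is invertible if and only if $FI\to F\tau C$ is, that is, if and only if $FM=0$. ∎

**Proposition 3.** *Every object of $\mathcal C$ is good, and $\mathcal D_{fd}(B)\subseteq\mathcal N$. In particular, (b) holds.*

*Proof.* Given $C\in\mathcal C$, take the triangles of Lemma 1. The objects $C_{d-1}$ and $T_j$ are good, and $\operatorname{coker}H^0(f_j)=0$. By the implication "$\Leftarrow$" of Lemma 2 and descending induction, every $C_j$ is good, including $C_0=C$.

Now let $M\in\operatorname{mod}\Lambda$. A finite free presentation of $M$ gives a morphism $f\colon A^{\oplus r}\to A^{\oplus s}$ with $\operatorname{coker}H^0(f)\cong M$. Complete $f$ to a triangle in $\mathcal C$. All its terms are good, so $M\in\mathcal N$ by the implication "$\Rightarrow$". Taking shifts and extensions gives $\mathcal D_{fd}(B)\subseteq\mathcal N$. ∎

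**Proof of (c).** Let $\pi\colon\operatorname{per}B\to\operatorname{per}B/\mathcal D_{fd}(B)$ be the quotient functor. By Proposition 3, $F$ induces a triangle functor
$$\overline F\colon\operatorname{per}B/\mathcal D_{fd}(B)\to\mathcal C,\qquad B\mapsto A.$$
By the same proposition, $G=\pi\tau$ is a functor in the opposite direction, and $\varepsilon$ is an isomorphism $\overline FG\cong\mathrm{id}$.

It remains to show that $G\overline F\cong\mathrm{id}$. Each of the following properties holds for $X=B$ and defines a thick subcategory, so it holds for all $X\in\operatorname{per}B$:

- (i) $H^n(X)$ is finite-dimensional for all $n$, and zero for $n\gg0$;
- (ii) $H^n(\eta_X)$ is bijective for $n\ll0$.

For $X\in\operatorname{per}B$, consider the natural maps
$$X\longleftarrow\tau X\xrightarrow{\ \tau\eta_X\ }\tau FX.$$
The cone of the left map lies in $\mathcal D_{fd}(B)$ by (i), so $\tau X$ is perfect by (b). Since $FX$ is good, the cone of the right map is then perfect. Its cohomology is bounded below by (ii), so it too lies in $\mathcal D_{fd}(B)$ by (i).

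Thus $\pi$ inverts both maps, and we obtain isomorphisms $\pi X\cong G\overline F\pi X$. They are natural for morphisms of $\operatorname{per}B$, hence also for the inverses adjoined in the quotient. So $G\overline F\cong\mathrm{id}$, and $\overline F$ is a triangle equivalence. ∎

## 4. Part (d)

This is the first use of the duality $\sigma$. Define a linear form $t$ on $H^d(A)=\operatorname{Hom}_A(A,\Sigma^dA)$ by
$$t(a)=\sigma_{A,A}(a)(\mathrm{id}_A).$$
Naturality of $\sigma_{U,V}$ in $V$ gives $\sigma_{A,V}(g)(u)=t(g\circ u)$. Taking $V=\Sigma^nA$, we find that
$$H^{d-n}(A)\to DH^n(A),\quad a\mapsto t(a\,\cdot\,-),\quad\text{is bijective for all }n.\tag{2}$$
For $\lambda\in\Lambda$, naturality in $U$ gives $t(\Sigma^d\lambda\circ a)=\sigma_{A,A}(a)(\lambda)$. Therefore
$$t(\lambda a)=t(a\lambda)\qquad(\lambda\in\Lambda,\ a\in H^d(A)).\tag{3}$$

**Lemma 4.** *For $X\in\mathcal D_{fd}(B)$ there is a natural isomorphism of left $\Lambda$-modules*
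$$\operatorname{Hom}_B(X,\Sigma^{d+1}B)\cong DH^0(X).$$

*Proof.* By (1), $H^n(A/B)=0$ for $n<d$, while $H^n(A/B)=H^n(A)$ for $n\ge d$. Put $Q=\Sigma^d(A/B)$, so that $t$ is a linear form on $H^0(Q)$. Consider the morphism of cohomological functors on $\mathcal D(B)$
$$\Phi_X\colon\operatorname{Hom}_B(X,Q)\to DH^0(X),\qquad g\mapsto t\circ H^0(g).$$
For $X=\Sigma^nB$ this is a map $H^{d-n}(A/B)\to DH^n(B)$. If $n\le0$, it is the bijection (2). If $n>0$, both sides vanish. By the five lemma and passage to summands, $\Phi_X$ is bijective for every perfect $X$.

Now let $X\in\mathcal D_{fd}(B)$. By Proposition 3, $X$ is perfect and
$$\operatorname{Hom}_B(X,\Sigma^nA)=\operatorname{Hom}_A(FX,\Sigma^nA)=0\quad\text{for all }n.$$
So the connecting map $\delta$ of the sequence $0\to B\to A\to A/B\to0$ is bijective, and we have natural isomorphisms
$$\operatorname{Hom}_B(X,\Sigma^{d+1}B)\xleftarrow{\ \delta\ }\operatorname{Hom}_B(X,Q)\xrightarrow{\ \Phi_X\ }DH^0(X).$$

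Left multiplication by $b\in B^0$ is an endomorphism of that exact sequence, so it commutes with $\delta$. It also commutes with $\Phi_X$, because for $x\in H^0(X)$ equation (3) gives
$$\Phi_X(bg)(x)=t(b\,g(x))=t(g(x)\,b)=\Phi_X(g)(xb).$$
As $B^0\to\Lambda$ is surjective, $\Phi_X\delta^{-1}$ is $\Lambda$-linear. ∎

**Proof of (d).** We use the usual Nakayama functor $\nu X=D\operatorname{RHom}_B(X,B)$ (cf. [K1, §10]). The evaluation map
$$Y\otimes_B^{\mathbf L}\operatorname{RHom}_B(X,B)\to\operatorname{RHom}_B(X,Y)$$
is invertible for $X=B$, hence for all perfect $X$. Dualizing and using tensor–Hom adjunction gives a bifunctorial isomorphism
$$D\operatorname{Hom}_B(X,Y)\cong\operatorname{Hom}_B(Y,\nu X)\qquad(X\in\operatorname{per}B,\ Y\in\mathcal D(B)).\tag{4}$$

Let $X\in\operatorname{mod}\Lambda$. It is perfect by (b). By (4) and Lemma 4,
$$\begin{aligned}
H^n(\Sigma^{-d-1}\nu X)&\cong\operatorname{Hom}_B(\Sigma^{d+1-n}B,\nu X)\\
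&\cong D\operatorname{Hom}_B(\Sigma^nX,\Sigma^{d+1}B)\\
&\cong DDH^n(X)\cong H^n(X).
\end{aligned}$$
These isomorphisms are natural in $X$. They are $\Lambda$-linear by Lemma 4 and the naturality of (4) in $Y$, applied to $\Lambda=\operatorname{End}_B(B)$.

So $\Sigma^{-d-1}\nu X$ has cohomology only in degree $0$, and that cohomology is naturally isomorphic to $X$ as a $\Lambda$-module. As recalled in §2, this gives a natural isomorphism $\nu X\cong\Sigma^{d+1}X$ in $\mathcal D(B)$. Substituting it into (4) proves (d) and completes the proof of the theorem. ∎
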